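\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Factorial surface singularities]
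{Factorial surface singularities and unique factorization of complete ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nonrational complete factorial local rings of dimension two,
with no hypothesis on the residue field or the characteristic.
They are simple elliptic singularities, apart from one series of cusps
with residue field $\FF_2$. As an application, we determine all
analytically normal local rings of dimension two in which Zariski's
factorization theory of complete ideals holds.
\end{abstract}

\maketitle

\section*{Introduction}

An ideal is called \emph{complete} if it is integrally closed.
Zariski \cite{Zariski 1938}, \cite{Zariski; Samuel 1960} proved two theorems
about such ideals in a regular local ring of dimension two:
products of complete ideals are complete, and every nonzero complete ideal
factors uniquely into simple ones. It is a classical problem to find the
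normal local rings for which these theorems remain true. The problem is tied
to a second one, which is to find all complete factorial local rings of
dimension two.

Both problems are solved for algebraically closed residue fields.
By the work of Mumford \cite{Mumford 1961}, Scheja \cite{Scheja 1967},
Brieskorn \cite{Brieskorn 1968} and Lipman \cite{Lipman 1969}, a singular
complete factorial ring of dimension two is then a rational double point of
type $E_8$. For arbitrary residue fields, Lipman solved both problems under
the assumption that the singularity is \emph{rational}. After work of G\"ohner
\cite{Goehner 1975}, Cutkosky \cite{Cutkosky 1989a}, \cite{Cutkosky 1989b}
removed this assumption for algebraically closed residue fields: complete ideals
factor uniquely if and only if the completion is factorial.
Over other fields there are new phenomena. Salmon \cite{Salmon 1966} found the
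nonrational factorial ring $k(u)[[x,y,z]]/(x^2+y^3+uz^6)$, and Cutkosky
\cite{Cutkosky 1990} found a nonrational singularity over $\QQ$ in which
products of complete ideals are complete. Flenner \cite{Flenner 1981}
studied class groups of completed graded rings. To our knowledge, both problems
have remained open for nonrational singularities with general residue field.

In this paper we settle that case. Imperfect residue fields and mixed
characteristic are allowed. Theorem \ref{classification} says that a nonrational
complete normal local ring of dimension two is factorial if and only if the
exceptional curve $E$ of its minimal resolution is integral, has trivial dualizing
sheaf, and has Picard group generated by the conormal sheaf. Moreover, $E$ is
regular, unless the residue field is $\FF_2$ and $E$ belongs to an explicit
series of nodal curves. In particular, \emph{every complete factorial local ring
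of dimension two is log canonical}. The classification is in terms of $E$;
we do not count the rings with a given exceptional curve.
A finite field is the residue field of a nonrational example precisely if it has
at most four elements. The examples with residue field $\FF_2$ have unbounded
embedding dimension, and most of them are not complete intersections.

The behavior of complete ideals is governed by the degree $d=-E^2$.
Let $A$ be a local ring of dimension two with normal completion $R$.
We show that the nonzero complete ideals of $A$ factor uniquely, with respect to
the product $\overline{IJ}$, if and only if $R$ is factorial and either rational or
of degree $d\geq 2$ (Theorem \ref{factorization}). Both of Zariski's theorems
hold if and only if $R$ is factorial and either rational or of degree $d\geq 3$
(Theorem \ref{Zariski theory}).

\section{Invertible sheaves on resolutions}

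We begin with conventions and standard facts. Let $R$ be a complete
noetherian normal local ring of dimension two, with maximal ideal $\m$ and
residue field $k$. Since the regular case of our results is known, we assume that
$R$ is not regular. A \emph{model} is a regular scheme $Y$ with a proper
birational morphism to $\Spec(R)$. There is a minimal model $X$, every model
arises from $X$ by blowing up closed points, and any two models are dominated
by a third \cite{Lipman 1969}, \cite{Lipman 1978}. The ring $R$ is
\emph{rational} if $H^1(X,\O_X)=0$.

Let $E=\sum E_i$ be the reduced exceptional curve of a model $Y$. It is connected.
A \emph{cycle} is an element of $\Lambda_Y=\bigoplus\ZZ E_i$. Degrees and
intersection numbers are computed with lengths over $R$. A cycle $Z$ is
\emph{antinef} if $Z\cdot E_i\leq 0$ for all $i$. For a model or a proper curve,
$\Pic^0$ denotes the group of invertible sheaves having degree zero on
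every integral proper curve. We use the following facts, for which we refer to
\cite{Lipman 1969}, \S14, \cite{Lipman 1978}, \S2 and
\cite{Kollar 2013}, Chapters 2 and 10.

\begin{enumerate}
\item[(a)] The intersection form on $\Lambda_Y$ is negative definite, and every
nonzero antinef cycle $Z$ satisfies $Z\geq E$. We have
$\Cl(R)=\Pic(Y)/\Lambda_Y$.
\item[(b)] We have $\Pic(Y)=\varprojlim\Pic(jE)$, and $\Pic(Y)\to\Pic(Z)$ is
surjective for all cycles $Z\geq E$. Coherent sheaves on $Y$ have $H^2=0$.
\item[(c)] The dualizing sheaf $\omega_Y=\O_Y(K_Y)$ satisfies
$H^1(Y,\omega_Y)=0$. An effective cycle $Z$ has dualizing sheaf
$\omega_Z=\omega_Y(Z)|_Z$. On the minimal model, $K_X\cdot E_i\geq 0$ for all $i$.
\item[(d)] For each regular closed point $y\in E$ there is an effective divisor
on $Y$ whose scheme-theoretic intersection with $E$ is $\{y\}$.
\end{enumerate}

Set $N_Y=\Pic(Y)/\Pic^0(Y)$, and let $d_i$ be the least positive degree of an
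invertible sheaf on $E_i$. Every such sheaf is represented by a divisor that
avoids a given finite set. So $d_i$ is a birational invariant of $E_i$, and
by (d) there is a class $e_i\in N_Y$ with degree $d_i$ on $E_i$ and degree zero
on the other components. We call $(e_i)$ the \emph{dual basis} of $N_Y$.
If $Y'\to Y$ is the blowing-up of a closed point, with new curve $F$, then the
dual basis of $N_{Y'}$ consists of the pullbacks of the $e_i$ and one further
class $e_F$.

\begin{lemma}
\label{numerically trivial}
If $R$ is factorial, then $\Lambda_Y=\Pic(Y)=N_Y$, and $\Pic^0(Z)=0$ for all
cycles $Z\geq E$.
\end{lemma}

\proof
By (a) we have $\Pic(Y)=\Lambda_Y$, and negative definiteness gives
$\Pic^0(Y)=0$. By (b), the map $\Pic^0(Y)\to\Pic^0(Z)$ is surjective.
\qed

\section{Curves with trivial dualizing sheaf}

In this section we determine the curves with trivial dualizing sheaf and
vanishing $\Pic^0$. The first step is to exclude nilpotent elements.
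Following Artin \cite{Artin 1962}, we compare the additive and multiplicative
cohomology of a thickening. Over imperfect fields the two coboundary maps may have
different images, so the comparison needs an extra argument.

\begin{lemma}
\label{thickening}
Let $Z\geq E$ be a cycle, $\shN\subset\O_Z$ the nilradical, and
$\shI\subset\shN$ a coherent ideal with $\shI\shN=0$. Let $Z'\subset Z$ be
the subscheme defined by $\shI$. If $\Pic(Z)\to\Pic(Z')$ is injective, then
$H^1(Z,\shI)\to H^1(Z,\O_Z)$ is the zero map.
\end{lemma}

\proof
The ring $B=H^0(\O_{Z'})$ is local and artinian, and its residue field $k'$ is
finite over $k$. The maximal ideal $\m_B$ consists of nilpotent sections, so it
annihilates $\shI$. Thus $V=H^1(Z,\shI)$ is a vector space over $k'$.
We must show that the coboundary $\delta\colon B\to V$ is surjective.

If $u_i$ are local lifts of $u\in B$, then $\delta(u)$ is the class of
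$u_i-u_j$. Hence $\delta$ is an $R$-linear derivation. If $u$ is a unit, then
$u_i/u_j=1+u^{-1}(u_i-u_j)$. So the coboundary of the sequence
$$
1\lra 1+\shI\lra\O_Z^\times\lra\O_{Z'}^\times\lra 1
$$
is $u\mapsto u^{-1}\delta(u)$. By assumption, this map $B^\times\to V$ is surjective.

For $b\in B$ and $c\in\m_B$ we have $\delta(bc)=b\delta(c)$, so
$\delta(\m_B)$ is a $k'$-subspace of $V$. Suppose it is a proper subspace, and
choose a $k'$-linear surjection $\lambda\colon V\to k'$ vanishing on it.
Then $\lambda\delta$ induces a $k$-derivation $D\colon k'\to k'$, and every
element of $k'$ has the form $D(u)/u$. In particular, every element of $k$ is an
eigenvalue of the $k$-linear map $D$. Since $\dim_k k'$ is finite, the field $k$
is finite. But then $k'$ is separable over $k$ and $D=0$, so $1$ is not an
eigenvalue. This contradiction shows $\delta(\m_B)=V$.
\qed

\begin{proposition}
\label{reduced}
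A cycle $Z\geq E$ with $\omega_Z\simeq\O_Z$ and $\Pic^0(Z)=0$ is reduced.
\end{proposition}

\proof
Otherwise, let $\shI$ be the last nonzero power of the nilradical.
The kernel of $\Pic(Z)\to\Pic(Z')$ lies in $\Pic^0(Z)$, so
$H^1(\shI)\to H^1(\O_Z)$ vanishes by Lemma \ref{thickening}. By duality, the
restriction map
$\operatorname{Hom}(\O_Z,\omega_Z)\to\operatorname{Hom}(\shI,\omega_Z)$ vanishes too.
This is absurd, because an isomorphism $\O_Z\to\omega_Z$ is nonzero on $\shI$.
\qed

\medskip
The following curves account for the special role of $\FF_2$.
Let $K=\FF_{2^n}$, and take $r\geq 1$ copies of $\PP^1_K$, indexed by $\ZZ/r\ZZ$.
Glue the point $\infty$ on each copy to the point $0$ on the next copy, using an
automorphism of the residue field $K$. Assume that the composition $\sigma$ of these
$r$ automorphisms generates $\Gal(K/\FF_2)$. We call the resulting nodal curve $C$ a
\emph{twisted $r$-gon with field $K$}. It has $H^0(\O_C)=K^\sigma=\FF_2$.
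Over $\overline{\FF}_2$ it becomes a polygon with $rn$ sides, so
$\omega_C\simeq\O_C$. The group $\Pic^0(C)$ is the cokernel of the map
$K^\times\to K^\times$, $a\mapsto\sigma(a)/a$. This map has kernel
$\FF_2^\times=\{1\}$, whence $\Pic^0(C)=0$. For $r=1$, it follows that $\Pic(C)$ is
generated by a sheaf of degree $n$.

\begin{proposition}
\label{genus one}
Let $C$ be a reduced proper curve over $k$ with $H^0(\O_C)=k$,
$\omega_C\simeq\O_C$ and $\Pic^0(C)=0$. Then either $C$ is regular, or
$k=\FF_2$ and $C$ is a twisted polygon.
\end{proposition}

\proof
Suppose that $C$ is not regular. Let $\nu\colon\widetilde C\to C$ be the
normalization and $\mathfrak c$ the conductor ideal. Consider the finite $k$-algebras
$$
S=H^0(\O_{\widetilde C}),\qquad
P=H^0(\O_C/\mathfrak c),\qquad
B=H^0(\O_{\widetilde C}/\mathfrak c).
$$
Duality for $\nu$ gives $\omega_{\widetilde C}\simeq\mathfrak c$.
As $C$ is connected, the conductor has a zero on every component of
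$\widetilde C$. Hence $H^0(\mathfrak c)=0$, and duality on $\widetilde C$ yields
$H^1(\O_{\widetilde C})=0$ and $h^1(\mathfrak c)=s$, where $s=\dim_kS$.
Since $\chi(\O_C)=0$, we obtain
$$
\dim_kP=s,\qquad \dim_kB=2s.
$$
The kernel of $\Pic(C)\to\Pic(\widetilde C)$ is $B^\times/S^\times P^\times$.
It lies in $\Pic^0(C)$, so $B^\times=S^\times P^\times$.

Regard the multiplication $S\times P\to B$ as a morphism between affine spaces of
dimension $2s$ over $k$. It is invariant under $(a,b)\mapsto(ta,t^{-1}b)$,
so it is not dominant. If $k$ were infinite, then $B^\times$ would be Zariski dense.
Therefore $k$ is finite, say with $q$ elements and of characteristic $p$.

The order of $S^\times$ is prime to $p$. Comparing Sylow $p$-subgroups, we find
$1+\Nil(B)=1+\Nil(P)$. So the preimage of $\Nil(B)$ is an ideal of
$\nu_*\O_{\widetilde C}$ contained in $\O_C$. The conductor is the largest such
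ideal, and it follows that $B$ is reduced.

Now pass to the algebraic closure $\bar k$. The normalization consists of $s$ projective
lines. Each contains two points of $\Spec(B\otimes\bar k)$, because
$\mathfrak c\simeq\omega_{\widetilde C}$. These $2s$ points map to the $s$ points of
$\Spec(P\otimes\bar k)$. Each of the latter has at least two preimages, for otherwise
$\nu$ would be an isomorphism over it. Hence each has exactly two, and
$C_{\bar k}$ is a polygon with $s$ sides.

Let $\Gamma$ be its dual graph. The Brauer group of $k$ vanishes, so $\Pic^0(C)$ is
the group of Galois invariants in
$\Pic^0(C_{\bar k})=H^1(\Gamma,\ZZ)\otimes\bar k^\times$. It has order $q-1$ if
Frobenius preserves the orientation of $\Gamma$, and order $q+1$ otherwise.
We conclude that $q=2$ and that Frobenius acts as a rotation, say of order $n$.
Rotations act freely on sides and on nodes. Thus $C$ is glued cyclically from $s/n$
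projective lines over $\FF_{2^n}$, along rational points. The condition
$H^0(\O_C)=\FF_2$ says that $\sigma$ is a generator.
\qed

\section{Classification of factorial singularities}

The rational factorial singularities are listed in \cite{Lipman 1969}, \S25.
We now describe all the others, starting with a sufficient condition.

\begin{lemma}
\label{sufficient}
Let $Y$ be a model whose reduced exceptional curve $E$ is integral with
$\omega_E\simeq\O_E$. Suppose that $L=\O_E(-E)$ generates $\Pic(E)$.
Then $Y$ is the minimal model, and $R$ is factorial and nonrational. The maps
$H^0(\O_Y(-jE))\to H^0(L^{j})$ are surjective for all $j\geq 0$.
\end{lemma}

\proof
The sheaf $L$ has positive degree, so duality gives $H^1(L^j)=0$ for $j\geq 1$.
Consequently, the maps $\Pic((j+1)E)\to\Pic(jE)$ are bijective, and
$\Pic(Y)=\Pic(E)$ is generated by $\O_Y(E)$. This means $\Cl(R)=0$.
The theorem on formal functions gives $H^1(\O_Y(-jE))=0$ for $j\geq 1$, which implies the
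last assertion. Finally, $H^1(\O_E)\neq 0$. So $R$ is nonrational, and $E$ does not
arise from blowing up a regular point.
\qed

\begin{theorem}
\label{classification}
Suppose that $R$ is nonrational, and let $E$ be the reduced exceptional curve of
the minimal model $X$. Then $R$ is factorial if and only if $E$ is integral,
$\omega_E\simeq\O_E$, and $L=\O_E(-E)$ generates $\Pic(E)$.
In this case $\omega_X\simeq\O_X(-E)$ and $H^0(\O_E)=k$, and one of the following holds:
\begin{enumerate}
\item[(i)] The curve $E$ is regular.
\item[(ii)] We have $k=\FF_2$, and $E$ is a twisted $1$-gon with field $\FF_{2^d}$,
where $d=-E^2$.
\end{enumerate}
\end{theorem}

\proof
In view of Lemma \ref{sufficient}, we may assume that $R$ is factorial.
Then $\omega_X\simeq\O_X(-Z)$ for some cycle $Z$; this is Murthy's observation
\cite{Murthy 1964} that $R$ is Gorenstein. The cycle $Z$ is antinef because $X$ is minimal.
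It is nonzero because $H^1(\omega_X)=0$ and $H^1(\O_X)\neq 0$. Hence $Z\geq E$.
Adjunction gives $\omega_Z\simeq\O_Z$, so $Z=E$ by Lemma \ref{numerically trivial} and
Proposition \ref{reduced}. From $H^1(\O_X(-E))=0$ we see that $R\to H^0(\O_E)$ is
surjective, that is, $H^0(\O_E)=k$. By Proposition \ref{genus one}, the curve $E$ is
regular or a twisted $r$-gon with some field $\FF_{2^n}$.

We have to rule out $r\geq 2$. In that case all $d_i$ equal $n$. Since
$\Lambda_X=N_X$, the matrix $M=(-E_i\cdot E_j/n)$ has determinant $1$. Write
$$
M=Q+\operatorname{diag}(c_1,\ldots,c_r),
$$
where $Q$ is the Laplace matrix of the circuit with $r$ edges, and
$c_i=-E\cdot E_i/n$. The integers $c_i$ are nonnegative, because $E=Z$ is antinef,
and their sum is positive. All principal minors of $Q$ are nonnegative, and those
of size $r-1$ equal $r$. Expanding the determinant as a polynomial in the $c_i$, we get
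$\det(M)\geq r\sum c_i\geq 2$, a contradiction.

So $E$ is integral. The group $\Pic(X)=\ZZ E$ maps onto $\Pic(E)$, which is therefore
generated by $L$.
\qed

\medskip
We call $d=-E^2$ the \emph{degree} of a nonrational factorial ring $R$.
Note that $E$ has normal crossings and discrepancy $-1$. Thus $R$ is log canonical,
namely simple elliptic in case (i) and a cusp in case (ii). A rational factorial
singularity is Gorenstein, hence a rational double point, and is log canonical as well.
Setting $I_j=H^0(\O_X(-jE))$, we have $I_1=\m$, and Lemma \ref{sufficient} gives
\begin{equation}
\label{graded}
\bigoplus_{j\geq 0}I_j/I_{j+1}=\bigoplus_{j\geq 0}H^0(E,L^j),
\qquad h^0(L^j)=jd\quad\text{for } j\geq 1.
\end{equation}

\begin{proposition}
\label{multiplicity}
Let $R$ be factorial and nonrational of degree $d$. The sheaf $\O_X(-E)$ is globally
generated if and only if $d\geq 2$. In this case $R$ has multiplicity $d$ and embedding
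dimension at least $d$. For $d\geq 5$ it is not a complete intersection.
\end{proposition}

\proof
By Lemma \ref{sufficient}, the question is whether $L$ is globally generated.
For $d=1$ it is not, since $h^0(L)=1$. Suppose $d\geq 2$. In case (i), each member of
$|L|$ is a single point, because $L$ has the least positive degree. As $h^0(L)\geq 2$, there
are two disjoint members. In case (ii), each of the $2^d-1$ points in
$\FF_{2^d}^\times\subset\PP^1(\FF_{2^d})$ is a member of $|L|$.

Hence $\m\O_X=\O_X(-E)$, and the multiplicity is $-E^2=d$. The space $\m/\m^2$ maps onto
$I_1/I_2$, which has dimension $d$. A two-dimensional complete intersection of embedding
dimension at least $d$ has multiplicity at least $2^{d-2}$, and this exceeds $d$ for $d\geq 5$.
\qed

\medskip
Recall that a field is \emph{large} if the rational points are dense on every smooth
integral variety that has a rational point \cite{Pop 1996}. Separably closed, real closed
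and pseudo algebraically closed fields are large, and so are $p$-adic fields and fields of
Laurent series.

\begin{proposition}
\label{residue fields}
Let $E$ be a regular proper curve over $k$ with $H^0(\O_E)=k$, $\omega_E\simeq\O_E$ and
$\Pic(E)\simeq\ZZ$. Then $E$ occurs in Theorem \ref{classification}.
If $k$ is large, there is no such curve, and every factorial $R$ with residue field $k$ is rational.
\end{proposition}

\proof
Let $L$ be the ample generator of $\Pic(E)$, say of degree $d$. The completion of
$\bigoplus H^0(L^j)$ at the irrelevant ideal is resolved by the total space of $L^{-1}$, with exceptional
curve $E$ and conormal sheaf $L$. So Lemma \ref{sufficient} applies.

The scheme of effective Cartier divisors $D\subset E$ of degree $d$ is smooth of dimension $d$,
because $h^0(\O_D(D))=d$ and $h^1(\O_D(D))=0$. Its rational points are exactly those of the
closed subscheme $|L|=\PP^{d-1}$. Hence $k$ is not large. Since $\FF_2$ is not large either,
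the last assertion follows from Theorem \ref{classification}.
\qed

\section{Finite residue fields}

For finite $k$ the classification becomes an explicit list. Let $S$ be a complete regular
local ring of dimension three with residue field $k$, of equal or mixed characteristic.
Choose regular parameters $x,y,z$ and give them the weights $2,3,1$. The monomials of weight at
least $j$ generate an ideal $S_j$, and $\bigoplus S_j/S_{j+1}=k[x,y,z]$.

\begin{theorem}
\label{finite}
The nonrational factorial rings $R$ of degree one with finite residue field $k$
are precisely the rings $S/(f)$ from the following table, where $\zeta\in S$ lifts a generator
of $\FF_4^\times$:
$$
\begin{array}{lll}
k=\FF_2, & f=y^2+yz^3-x^3-xz^4-z^6+g, & g\in S_7,\\
k=\FF_3, & f=y^2-x^3+xz^4+z^6+g, & g\in S_7,\\
k=\FF_4, & f=y^2+yz^3-x^3-\zeta z^6+g, & g\in S_7,\\
k=\FF_2, & f=y^2+xyz-x^3+z^7+g, & g\in xS_5+yS_4+S_8.
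\end{array}
$$
Those of degree $d\geq 2$ have $k=\FF_2$ and belong to case {\rm (ii)} of
Theorem \ref{classification}. Every twisted $1$-gon occurs, both in equal and in mixed characteristic.
\end{theorem}

\proof
A regular curve of genus one over a finite field is smooth and has a rational point.
So in case (i) we have $d=1$, and $E$ is an elliptic curve with only one rational point.
There are exactly three such curves \cite{Madan; Queen 1972}. Their Weierstrass forms are the
initial forms $\Phi\in S_6/S_7$ of the first three equations. The initial form of the last
equation defines the twisted $1$-gon with field $\FF_2$.

Let $R=S/(f)$ be as in the table, and let $J_j\subset R$ be the image of $S_j$.
The associated graded ring $k[x,y,z]/(\Phi)$ is a domain, hence so is $R$. The morphism
$$
Y=\Proj\Big(\bigoplus J_j\Big)\lra\Spec(R)
$$
is proper, and an isomorphism outside the closed point. Its reduced closed fiber is the
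Weierstrass curve $E$ given by $\Phi=0$. The scheme $Y$ is covered by the charts $D_+(z)$ and
$D_+(xy)$, on which $E$ is cut out by $z$ and $y/x$, respectively. Thus $E$ is a Cartier divisor
with conormal sheaf of degree one, and $Y$ is regular at the regular points of $E$.
In the last line of the table, $E$ has a node. It lies at the origin of the chart with
coordinates $u=x/z^2$, $v=y/z^3$ and $z$, where $Y$ has the equation
$$
f/z^6=v^2+uv-u^3+z(1+g/z^7)=0.
$$
The function $g/z^7$ vanishes at the origin, so $Y$ is regular there too.
Therefore $R$ is a hypersurface with an isolated singularity, hence normal, and
Lemma \ref{sufficient} shows that it is factorial of degree one.

Conversely, let $R$ be factorial of degree one. The graded ring (\ref{graded}) is
$k[x,y,z]/(\Phi)$ for one of our four forms $\Phi$. Lift its generators to elements $x,y,z\in R$.
The ideals $I_j$ are open and have intersection zero, so they define the $\m$-adic topology by Chevalley's lemma.
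It follows that $\m=(x,y,z)$. Cohen's structure theorem gives a surjection $W[[x,y,z]]\to R$, where
$W$ is $k$ or its ring of Witt vectors. In the first case let $S=k[[x,y,z]]$. In the second case
the kernel contains an element $p-h$ with $h\in(x,y,z)$, and we let $S=W[[x,y,z]]/(p-h)$.
By successive approximation, $S_j$ maps onto $I_j$. Hence the kernel of $S\to R$ contains an element $f$
with initial form $\Phi$. The map $S/(f)\to R$ is bijective, because it is bijective on graded rings.
The scheme $Y$ above is then $X$. In the nodal case, the chart computation shows that regularity of $X$ forces
the monomial $z^7$ to appear in $f-(y^2+xyz-x^3)$ modulo $S_8$. So $f$ is as in the table.

It remains to realize a twisted $1$-gon $E'$ with field $K=\FF_{2^d}$. Take a ring $R$ from the
last line, with minimal model $X$ and exceptional curve $E$. The projection
$\PP^1_K\to\PP^1_{\FF_2}$ induces a finite morphism $E'\to E$ of degree $d$. It is \'etale,
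because the map of complete local rings at the nodes is isomorphic to
$\FF_2[[u,v]]/(uv)\to K[[u,v]]/(uv)$. Since $R$ is complete, it extends to a finite \'etale covering
$X'\to X$ (\cite{SGA 1}, Exp.~IX, Thm.~1.10). The scheme $X'$ is regular and connected, so
$R'=H^0(\O_{X'})$ is a complete normal local ring, finite over $R$, and $X'$ is a model of $R'$.
The conormal sheaf of $E'$ has degree $d$, hence generates $\Pic(E')$.
Now apply Lemma \ref{sufficient}.
\qed

\section{Factorization of complete ideals}

We turn to Zariski's factorization theorem. The nonzero complete ideals form a commutative monoid
under $I*J=\overline{IJ}$, and unique factorization means that this monoid is free.
Let $M(R)$ be the submonoid consisting of $R$ and the $\m$-primary complete ideals.

For a model $Y$, let $M_Y\subset\Lambda_Y$ be the monoid of cycles $Z$ for which $\O_Y(-Z)$ is
globally generated. The rule $Z\mapsto H^0(\O_Y(-Z))$ identifies $M_Y$ with the monoid of those
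$I\in M(R)$ for which $I\O_Y$ is invertible (\cite{Lipman 1969}, \S6 and \S18). Every nonzero ideal becomes
invertible on some model. Hence $M(R)$ is the union of the $M_Y$, the inclusions being given by
pullback. We embed $\Lambda_Y$ in $N_Y$ by sending $Z$ to the class of $\O_Y(-Z)$.

The fact that unique factorization of complete ideals implies factoriality goes back to Cutkosky
\cite{Cutkosky 1989a}. We give a proof for arbitrary residue fields, since we also need the first
assertion below.

\begin{proposition}
\label{necessary}
Suppose that $M(R)$ is free. Then $M_Y$ consists of all antinef cycles, for every model $Y$,
and $R$ is factorial.
\end{proposition}

\proof
Let $Y'$ dominate $Y$, and suppose that the sum of two elements of $M_{Y'}$ lies in $M_Y$.
Both are antinef, so both have degree zero on the curves contracted by $Y'\to Y$. Therefore both
lie in $M_Y$. This shows that $M_Y$ is generated by part of the basis of $M(R)$.

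The monoid $M_Y$ generates the group $\Lambda_Y$, and it contains a multiple of every ample class.
So its basis is a basis of $\Lambda_Y$, and the closed real cone it spans is the nef cone.
The latter is spanned by the dual basis. Consequently, the basis of $M_Y$ has the form $(m_ie_i)$ with
integers $m_i\geq 1$. This proves the first assertion. It also shows that $m_i$ is the order
of $e_i$ in $N_Y/\Lambda_Y$, and that this group has order $\prod m_i$.

Let $Y'\to Y$ be the blowing-up of a closed point, with new curve $F$. Then
$N_{Y'}=N_Y\oplus\ZZ F$ and $\Lambda_{Y'}=\Lambda_Y\oplus\ZZ F$. So neither the quotient group nor
the numbers $m_i$ change. Comparing orders, we find $m_F=1$. In other words, $e_F\in\Lambda_{Y'}$.

Now let $\mathfrak p\subset R$ be a prime of height one. Choose a model on which the strict transform of
$V(\mathfrak p)$ is regular and transversal to each exceptional component that it meets.
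Blow up its closed point. On the resulting model $Y_0$, with new curve $F$, the strict transform
$D_0$ has class $e_F$. By the preceding paragraph there is a cycle $Z_0$ such that $D_0+Z_0$ is
numerically trivial.

Inductively, let $Y_n\to Y_{n-1}$ be the blowing-up of the closed point of $D_{n-1}$. Write the pullback
of $D_0+Z_0$ as $D_n+Z_n$, where $D_n\simeq D_0$ is the strict transform. Then $Z_n$ is antinef, and it is the
sum of the new curve and the pullback of $Z_{n-1}$. The ideals
$\mathfrak a_n=H^0(\O_{Y_n}(-Z_n))$ decrease, and the elements of $\mathfrak a_n$ restrict to functions of
order at least $n$ on $D_0$. So $\mathfrak a=\bigcap\mathfrak a_n$ is contained in $\mathfrak p$.

Consider the $\m$-primary ideal $\mathfrak b=H^0(\O_{Y_0}(-Z_0-F))$. The sheaf $\O_{Y_n}(-Z_n)$ is globally
generated, and $Z_n$ agrees with $Z_0$ at the generic point of $F$. Thus
$\mathfrak a_n\not\subset\mathfrak b$ for all $n$. By Chevalley's lemma for the complete ring
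$R/\mathfrak a$, there is an element $f\in\mathfrak a\smallsetminus\mathfrak b$. Its divisor on $Y_0$ is
$D_0+Z_0+G$, where $G$ is effective, numerically trivial, and does not contain $F$.
The exceptional part of $G$ is antinef and misses the component $F$, so it is zero. The remaining part is then
disjoint from the closed fiber, so it is zero as well. Hence $\mathfrak p=fR$.
\qed

\begin{proposition}
\label{generated}
Suppose that $R$ is factorial, and either rational or of degree $d\geq 2$. Then every nef
invertible sheaf on every model is globally generated, and $M(R)$ is free.
\end{proposition}

\proof
In the rational case the first assertion is \cite{Lipman 1969}, Theorem 12.1. Suppose that $R$ is
nonrational. Since $\Pic(Y)=N_Y$, it suffices to treat the dual basis. We use induction on the
number of blowing-ups, and Proposition \ref{multiplicity} covers the minimal model.

Let $Y'\to Y$ be the blowing-up of a closed point $y$, with new curve $F=\PP^1_{\kappa(y)}$.
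Only the class $e_F$ needs attention. The field $\kappa(y)$ has at least four elements: if $k$ is
finite, then it contains $\FF_{2^d}$ by Theorem \ref{finite}. The exceptional curve has normal crossings
on $X$, hence on all models. So $F$ meets the other components in at most two points, and it has two
further $\kappa(y)$-rational points. By (d), they yield two disjoint effective divisors of class $e_F$.
These are linearly equivalent by Lemma \ref{numerically trivial}, so $e_F$ is globally generated.

In both cases, $M_Y$ is the free monoid on the dual basis. Pullback maps dual bases into dual bases,
and therefore the union $M(R)$ is free.
\qed

\begin{theorem}
\label{factorization}
Let $A$ be a noetherian local ring of dimension two with normal completion $R$.
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] The nonzero complete ideals of $A$ factor uniquely with respect to $*$.
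\item[(ii)] The complete ideals of finite colength in $A$ factor uniquely with respect to $*$.
\item[(iii)] The ring $R$ is factorial, and either rational or of degree $d\geq 2$.
\end{enumerate}
\end{theorem}

\proof
The ideals of finite colength in $A$ and in $R$ correspond bijectively, and this correspondence respects
products and integral closures. So (ii) says that $M(R)$ is free. It is equivalent to (iii) by Propositions
\ref{necessary}, \ref{multiplicity} and \ref{generated}.
The factors of an ideal of finite colength have finite colength, so (i) implies (ii).
If (iii) holds, then $A$ is factorial, because $\Cl(A)\to\Cl(R)$ is injective. Each nonzero complete ideal
is then uniquely the product of a principal ideal and a complete ideal of finite colength.
Together with (ii), this gives (i).
\qed

\section{Products of complete ideals}

Finally, we decide when the operation $*$ in Theorem \ref{factorization} is the ordinary product.
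Let $R$ be factorial and nonrational of degree $d$.

We define a curve $C$ on each model $Y$, by induction along a sequence of blowing-ups.
On $X$ we take $C=E$. If $\pi\colon Y'\to Y$ is the blowing-up of $y$, with new curve $F$, we set
$C'=\pi^*C-F$ for $y\in C$, and $C'=\pi^*C$ otherwise. Then $C'\simeq C$, except when $y$ is a node of $C$,
in which case $F$ is inserted as a new side. So $C$ is either isomorphic to the regular curve $E$, or a twisted
polygon with field $K=\FF_{2^d}$. In particular, $H^0(\O_C)=k$ and $\omega_C\simeq\O_C$, and all
invertible sheaves on $C$ have degree divisible by $d$. Since
$R\pi_*\O_{Y'}=R\pi_*\O_{Y'}(F)=\O_Y$, induction gives
\begin{equation}
\label{vanishing}
H^1(Y,\O_Y(-C))=0.
\end{equation}

\begin{lemma}
\label{divisible}
For every invertible sheaf $\shN$ on $C$, the number $h^0(\shN)$ equals $1$ or is divisible by $d$.
\end{lemma}

\proof
If $\shN$ has degree zero on all components, it is trivial. If the degrees are nonnegative and not
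all zero, then $h^1(\shN)=h^0(\shN^{-1})=0$, so $h^0(\shN)=\deg(\shN)$.
Suppose that the degree is negative on some component $C_0$. Then all sections vanish on $C_0$, and we
are done if $C=C_0$. Otherwise the remaining components form a chain $C_1$ with $H^0(\O_{C_1})\simeq K$.
The ideal of $C_0$ is an $\O_{C_1}$-module, so $H^0(\shN)$ is a vector space over $K$.
\qed

\begin{proposition}
\label{multiplication}
Suppose $d\geq 3$. If $\shL$ and $\shM$ are globally generated invertible sheaves on a model $Y$, then
$H^0(\shL)\otimes H^0(\shM)\to H^0(\shL\otimes\shM)$ is surjective.
\end{proposition}

\proof
The assertion may be checked after the faithfully flat base change $R\to R[t]_{\m R[t]}$, which
preserves all dimensions of cohomology groups on $C$. The residue field is then infinite. So we can choose
$a\in H^0(\shL)$ and $b\in H^0(\shM)$ without common zeros, neither of which vanishes on a component of $C$.
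As in the theory of joint reductions, we use the Koszul sequence
$$
0\lra\O_Y\lra\shL\oplus\shM\lra\shL\otimes\shM\lra 0.
$$
It identifies
$$
Q_Y=H^0(\shL\otimes\shM)/\big(bH^0(\shL)+aH^0(\shM)\big)
$$
with the kernel of $H^1(\O_Y)\to H^1(\shL)\oplus H^1(\shM)$. Define $Q_C$ in the same way on $C$.

The sheaf $\shL(-C)$ is a quotient of a sum of copies of $\O_Y(-C)$, so its $H^1$ vanishes by
(\ref{vanishing}). The same applies to $\shM(-C)$. Hence for each of $\O_Y$, $\shL$ and $\shM$, restriction to $C$
is surjective on $H^0$ and bijective on $H^1$. It follows that $Q_Y\to Q_C$ is bijective, and that
it suffices to prove surjectivity of the multiplication map on $C$. For the rest of the proof,
$\shL$ and $\shM$ denote the restrictions to $C$.

If one of them has degree zero, it is trivialized by $a$ or $b$, and we are done. So assume that both
have positive degree. Then $h^1(\shL)=h^1(\shM)=0$, and $Q_C=H^1(\O_C)$ is one-dimensional.
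Suppose that the multiplication map is not surjective. Then all products lie in
$bH^0(\shL)+aH^0(\shM)$.

Let $T\subset C$ be the zero scheme of $a$. The image $U$ of $H^0(\shL)\to H^0(\shL|_T)$ is the kernel of
the coboundary $\tau\colon H^0(\shL|_T)\to H^1(\O_C)$. Since $\omega_C\simeq\O_C$, we have
$H^0(\shL|_T)=\operatorname{Ext}^1(\O_T,\omega_C)$. By duality, the pairing
$$
H^0(\O_T)\times H^0(\shL|_T)\lra H^1(\O_C),\qquad (w,u)\longmapsto\tau(wu)
$$
is perfect. Given $b'\in H^0(\shM)$, the function $w=b'/b$ on $T$ satisfies $wU\subset U$ by our assumption.
So $u\mapsto\tau(wu)$ is a multiple of $\tau$, and $w$ is a constant. Thus
$H^0(\shM)\to H^0(\shM|_T)$ has rank one, which means
$$
h^0(\shM\otimes\shL^{-1})=h^0(\shM)-1=\deg(\shM)-1.
$$
This number is at least $2$ and is congruent to $-1$ modulo $d$, contrary to Lemma \ref{divisible}.
\qed

\begin{theorem}
\label{Zariski theory}
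Let $A$ be a noetherian local ring of dimension two with normal completion $R$.
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] Products of complete ideals of $A$ are complete, and every nonzero complete ideal is uniquely
a product of simple complete ideals.
\item[(ii)] The ring $R$ is factorial, and either rational or of degree $d\geq 3$.
\end{enumerate}
\end{theorem}

\proof
By Theorem \ref{factorization}, we may assume that $R$ is factorial, and either rational or of degree
$d\geq 2$. We must decide whether products of complete ideals are complete. Since $A$ is factorial, it is
enough to consider ideals $I,J\in M(R)$. For rational $R$, the product is complete by \cite{Lipman 1969},
Theorem 7.1.

For $d\geq 3$, choose a model on which $\shL=I\O_Y$ and $\shM=J\O_Y$ are invertible. Then $I=H^0(\shL)$,
$J=H^0(\shM)$ and $\overline{IJ}=H^0(\shL\otimes\shM)$. Proposition \ref{multiplication} gives
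$IJ=\overline{IJ}$.

For $d=2$ we have $\m\O_X=\O_X(-E)$, so the integral closure of $\m^2$ is $I_2$. By (\ref{graded}), the space
$I_2/I_3$ has dimension $4$. The image of $\m^2$ in it is a quotient of the symmetric square of $H^0(L)$,
which has dimension $3$. So $\m^2$ is not complete.
\qed

\begin{example}
Salmon's ring and the rings in the table of Theorem \ref{finite} have degree one. They are factorial,
but their complete ideals do not factor uniquely. An example in mixed characteristic is
$\ZZ_2[[x,y]]/(y^2+2xy-x^3+2^7)$.

Selmer's cubic $3x^3+4y^3+5z^3=0$ has no rational point over $\QQ$, and its Jacobian
$x^3+y^3+60z^3=0$ has only one (\cite{Cassels 1991}, \S18 and \S20). So its Picard group is generated by $\O(1)$.
Hence both of Zariski's theorems hold in the local ring at the vertex of the cone over this curve.

The same can happen with finite residue field. Let $N(x,y,z)$ be the norm form of $\FF_8$ over $\FF_2$.
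The cubic $N=0$ is a twisted $1$-gon with field $\FF_8$, and its node lies on no rational line.
Therefore one blowing-up resolves the ring
$$
\FF_2[[x,y,z]]/\big(N(x,y,z)+x^4\big),
$$
and the exceptional curve is this cubic, with conormal sheaf $\O(1)$. We obtain a factorial cusp of
degree three, in which both of Zariski's theorems hold. By Theorems \ref{finite} and \ref{factorization},
no finite field other than $\FF_2$ is the residue field of a nonrational singularity with unique
factorization of complete ideals.
\end{example}

\end{document}
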